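# Tight lower bounds for Euclidean Hausdorff matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum Euclidean Hausdorff distance between two planar $n$-point sets can be computed in $\tilde O(n^3)$ time under translations and, for the directed distance, in $\tilde O(n^5)$ time under rigid motions. Both algorithms date from the 1990s. Bringmann and Nusser asked whether cubic time is necessary for translations. We show that both exponents are optimal, unless CNF satisfiability with unrestricted clause width can be solved exponentially faster than by exhaustive search. We also obtain the optimal exponents 4 and 6 for the directed distance between sets of segments. The proofs extend the diagonal-comb construction that Abrahamsen et al. used for polygon overlap.

## 1. Introduction

For compact $A,B\subset\mathbb R^d$, the directed and undirected Hausdorff distances are
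$$h(A,B)=\max_{a\in A}\min_{b\in B}|a-b|,\qquad H(A,B)=\max\{h(A,B),h(B,A)\},$$
where $|\cdot|$ is the Euclidean norm. In *Hausdorff matching*, $A$ consists of $m$ points or segments and $B$ of $n$. We must decide whether some allowed motion $\varphi$ makes $h(\varphi A,B)$, or $H(\varphi A,B)$, at most a given threshold. Points count as degenerate segments.

### Previous results

The best known planar algorithms are due to Huttenlocher, Kedem and Sharir [14], Agarwal, Sharir and Toledo [2], and Chew et al. [10]. They are listed in the table below.

For planar point sets under translation, Bringmann and Nusser [6] proved a lower bound of $(mn)^{1-o(1)}$ under the Orthogonal Vectors hypothesis. They also proved a quadratic bound under the 3SUM hypothesis when one set has constant size. They wrote:

> We leave it as an open problem whether for $L_2$ the balanced case $n=m$ requires time $n^{3-o(1)}$.

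For segments, Barequet and Har-Peled [5] proved 3SUM-hardness. Later work [4, 7] concerns the $L_\infty$ norm. We know of no earlier superquadratic time lower bound for any of the four planar problems in the table. Rucklidge's combinatorial lower bounds [16] do not imply time bounds: the cubic one also holds in $L_\infty$, where near-quadratic time suffices (see [6]).

Several standard hypotheses fell in 2026. The 3SUM hypothesis is false [3], as is the $k$-SUM hypothesis for odd $k$ [8]. Fischer [12] moved many geometric lower bounds to the $k$-AP hypothesis, which was then also refuted [19]. Announced subexponential algorithms for $k$-SAT refute ETH and fixed-width SETH. They are not known to extend to CNF formulas of unrestricted width (see [20]). We therefore use the following assumption.

**CNF hypothesis.** There is no $\gamma>0$ such that satisfiability of CNF formulas with $N$ variables and at most $2^{N/\log^2N}$ clauses, of any width, can be decided in time $O(2^{(1-\gamma)N})$.

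This follows from the corresponding hypothesis for polynomially many clauses. It is formally stronger than the "Weak SETH" of [20], which does not bound the number of clauses. It implies the Orthogonal Vectors hypothesis used in [6], by Williams' reduction [18].

### New results

| Objects | Motions | Distance | Known upper bound | New bound $f(m,n)$ |
|---|---|---|---|---|
| points in $\mathbb R^2$ | translations | $h$ or $H$ | $\tilde O(mn(m+n))$ [14] | $m^2n$ |
| points in $\mathbb R^2$ | rigid motions | $h$ or $H$ | $\tilde O(m^3n^2)$ for $h$ [10] | $m^3n^2$ |
| segments in $\mathbb R^2$ | translations | $h$ | $\tilde O(m^2n^2)$ [2] | $m^2n^2$ |
| segments in $\mathbb R^2$ | rigid motions | $h$ | $\tilde O(m^3n^3)$ [10] | $m^3n^3$ |
| points in $\mathbb R^d$, fixed $d\ge3$ | translations | $h$ or $H$ | no matching bound | $m^dn$ |

**Theorem 1.** Fix a problem in the table, a rational $\alpha>0$, and $\varepsilon>0$. Suppose the problem can be solved in time $O(f(m,n)^{1-\varepsilon})$ on inputs in which $n=\lceil m^\alpha\rceil$, $A$ is a set of collinear points, and all numbers are $O(\log m)$-bit integers. Then there is $\gamma>0$ for which all of the following hold.

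- **(a)** CNF satisfiability with $N$ variables and at most $2^{N/\log^2N}$ clauses is decidable in time $O(2^{(1-\gamma)N})$. That is, the CNF hypothesis fails.
- **(b)** The same time bound holds for satisfiability of formulas with $N$ variables, arbitrary binary gates, and at most $N^2/\log^2N$ leaves.
- **(c)** For every $w\ge2$ and every sufficiently large constant $K$, a $K$-clique in a $w$-uniform hypergraph on $D$ vertices can be detected in time $O(D^{(1-\gamma)K})$. Here $\gamma$ does not depend on $w$.

The lower bounds thus hold if any one of (a)–(c) is impossible. Under the CNF hypothesis, the first row answers the question of Bringmann and Nusser affirmatively. Since $H$ is symmetric, the bound of [14] for $H$ is optimal for every polynomial relation between $m$ and $n$. The other three planar bounds are optimal for $h$.

The first step of the proof also gives tight bounds for two classical problems.

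**Theorem 2.** Fix $d\ge2$ and $\varepsilon>0$. Conclusions (a)–(c) follow from an $O(n^{d-\varepsilon})$-time algorithm for either of these problems in $\mathbb R^d$:

- deciding whether $n$ slabs cover a box;
- finding the largest number of $n$ given halfspaces that have a common point.

Both can be solved in $O(n^d)$ time by constructing an arrangement [11]. Gajentaan and Overmars [13, Section 6] reduce planar slab covering, in near-linear time, to covering a triangle by triangles, detecting a hole in a union of triangles, and computing the area of such a union. These problems therefore regain their quadratic lower bounds. For a related depth problem, the exponent $d$ was previously supported by a reduction from affine degeneracy testing [15].

We work on the word RAM. The reductions are deterministic, and they also apply to bounded-error algorithms after standard amplification.

### Method

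Abrahamsen et al. [1] let a translation $\tau$ choose numbers. Two pairs of combs restrict $\tau_x$ and $\tau_y$, and a *diagonal* comb couples them by testing $\tau_x+\tau_y$. A related device appears in [6].

We use many diagonal combs, with different rational slopes. If $P$ and $Q$ are coprime, the single number $Qx+Py$ determines both $x\bmod P$ and $y\bmod Q$. We store an assignment in the residues of $x$ and $y$. One comb can then test a constraint on any few variables, and it needs only slightly more teeth than an axis-parallel comb. This gives the factor $m^2$.

The remaining factor $n$ comes from curvature. A row of nearly tangent pairs of disks creates about $n$ separate windows, and each comb can be switched on or off in each window.

Chinese remaindering was used for a different geometric reduction by Chen [9]. Placing independent gadgets side by side follows [7, Lemma 3].

## 2. From constraints to combs

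Fix a rational $0<\eta\le1/2$. An *$\eta$-narrow instance* has $K\ge1/\eta$ variables with values in $\{0,\dots,D-1\}$, where $D\ge K$. It comes with a set of *forbidden* partial assignments, each on between $1$ and $\eta K$ variables. It is *satisfiable* if some full assignment extends none of them.

Put $S=D^K$. Then $D\le S^\eta$, and there are at most $(KD)^{\eta K}\le S^{2\eta}$ forbidden partial assignments. We may assume that $D$ exceeds any fixed constant, since otherwise the instance has constant size. Constants in exponents $O(\eta)$ never depend on $\eta$.

For $a=(a_0,\dots,a_k)$ write $a'=(a_1,\dots,a_k)$. A *comb* is a triple $(a,F,G)$. Here $a$ is a nonnegative integer vector with $a_0\ge1$, and $F,G\subseteq\mathbb Z$ are nonempty unions of residue classes modulo a common *period*. A pair $(x,z)\in\mathbb R^{k+1}\times\mathbb Z^k$ *passes* the comb if
$$a'\cdot z\notin G\qquad\text{or}\qquad \operatorname{dist}(a\cdot x,F)>\tfrac12 .$$

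**Lemma 3.** Fix integers $0\le c\le k$ and rationals $\mu,\nu\in[0,1]$ with $(k+1)\mu+c\nu=1$. Put
$$U=\lceil S^{\mu+3\eta}\rceil,\qquad V=\lceil S^{\nu+3\eta}\rceil,\qquad \Lambda=4(k+1)\lceil S^{2\eta}\rceil,$$
$$\mathcal Z=\{0,\dots,V-1\}^c\times\{0\}^{k-c}.$$
From an $\eta$-narrow instance one can construct, in time $S^{O(\eta)}$, at most $\Lambda$ combs, each with $\|a\|_1\le\Lambda$ and period at most $\Lambda$, such that:

1. If the instance is satisfiable, some pair in $\{0,\dots,U\}^{k+1}\times\mathcal Z$ passes all combs.
2. If some pair in $\mathbb R^{k+1}\times\mathcal Z$ passes all combs, the instance is satisfiable.

If $c=0$, every comb has $G=\mathbb Z$.

*Proof.* **Encoding.** Partition the variables into *fine* groups $X_0,\dots,X_k$ of size at most $\lceil\mu K\rceil$ and *coarse* groups $Z_1,\dots,Z_c$ of size at most $\lceil\nu K\rceil$. Write $i(v)=i$ if $v$ belongs to $X_i$ or $Z_i$.

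Assign distinct primes $p_v\in[D,D^{1+\eta}]$ to the variables. For large $D$, Chebyshev's estimate gives at least $D\ge K$ such primes. The primes of a fine group have product at most $D^{(1+\eta)(\mu K+1)}\le U$. Likewise, those of a coarse group have product at most $V$.

An integer pair $(x,z)$ encodes the assignment
$$v\mapsto\begin{cases}(x_{i(v)}\bmod p_v)\bmod D&\text{if $v$ is fine},\\ (z_{i(v)}\bmod p_v)\bmod D&\text{if $v$ is coarse}.\end{cases}$$
By the Chinese remainder theorem, every assignment is encoded by a pair in $\{0,\dots,U\}^{k+1}\times\mathcal Z$.

**Constraint combs.** Let $C$ be a forbidden partial assignment. Let $P_i$ be the product of $p_v$ over the variables $v$ of $C$ with $i(v)=i$. Set
$$P=P_0\cdots P_k,\qquad a_i=P/P_i .$$
Then $P\le S^{2\eta}$ and $\|a\|_1\le\Lambda/4$.

For a variable $v$ of $C$, the prime $p_v$ divides every $a_i$ except $a_{i(v)}$, which is invertible modulo $p_v$. Define
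$$\operatorname{val}_v(t)=\big((a_{i(v)}^{-1}t)\bmod p_v\big)\bmod D .$$
The encoded value of $v$ is $\operatorname{val}_v(a\cdot x)$ if $v$ is fine, and $\operatorname{val}_v(a'\cdot z)$ if $v$ is coarse.

Let $F$ be the set of integers $t$ with $\operatorname{val}_v(t)=C(v)$ for all fine variables $v$ of $C$. Define $G$ in the same way from the coarse variables of $C$. Both sets are nonempty and have period $P$. An integer pair fails the comb $(a,F,G)$ exactly when its assignment extends $C$.

**Integrality combs.** Let $L=\Lambda/2$, and let $e_0,\dots,e_k$ be the unit vectors. Add combs with $a=Le_0$ and with $a=L(e_0+e_i)$ for $1\le i\le k$. Each has $F=\mathbb Z\setminus L\mathbb Z$ and $G=\mathbb Z$. Every integer pair passes these combs, which proves (1).

For (2), suppose $(x,z)$ passes all combs. Then $x_0$ and each $x_0+x_i$ lie within $1/(2L)$ of an integer. So some integer vector $\hat x$ has $\|x-\hat x\|_\infty\le1/L$. For a constraint comb,
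$$|a\cdot x-a\cdot\hat x|\le\frac{\Lambda}{4L}=\frac12 .$$
Hence $a'\cdot z\in G$ implies $a\cdot\hat x\notin F$. Thus $(\hat x,z)$ encodes a satisfying assignment. ∎

## 3. Assembling gadgets

We treat both kinds of motion together. A parameter $\tau=(\tau_0,\tau')\in\mathbb R\times\mathbb R^k$ will translate each gadget by $(\tau_0,\pi\tau')$, where $\pi:\mathbb R^k\to\mathbb R^{d-1}$ is an *admissible map* attached to that gadget.

- **Translations of $\mathbb R^d$.** Here $k=d-1$. The only admissible map is the identity, which we also call the *base map*.
- **Rigid motions of the plane.** Here $k=d=2$. The admissible maps are $\pi_s(y)=(1-s)y_1+sy_2$ for rational $s\in[0,1]$. The *base maps* are $\pi_0$ and $\pi_1$.

For every comb there are an admissible $\pi$ and a vector $\lambda\in\mathbb Q^{d-1}$ with
$$a_0\,(\lambda\cdot\pi y)=a'\cdot y\qquad\text{for all }y\in\mathbb R^k. \tag{1}$$
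For translations take $\lambda=a'/a_0$. For rigid motions take $\lambda=(a_1+a_2)/a_0$ and $s=a_2/(a_1+a_2)$, with $s=0$ if $a'=0$. We always use these choices.

A *local system of scale $R\ge1$* is a list of gadgets $(A_g,B_g,\pi^g)$, $g=1,\dots,J$, such that:

- $A_g$ is a nonempty finite subset of the first coordinate axis, and $B_g$ is nonempty and compact;
- both sets lie within distance $2R$ of the origin;
- each $\pi^g$ is admissible, and every base map occurs.

Its *local distances at $\tau$* are the Hausdorff distances from $A_g+(\tau_0,\pi^g\tau')$ to $B_g$.

**Lemma 4.** Given a local system and $0<\rho\le1$, there are explicit offsets $o_g$ on the first axis such that $A=\bigcup_g(A_g+o_g)$ and $B=\bigcup_g(B_g+o_g)$ satisfy the following for every $\delta\le R$.

1. If all local directed distances at some $\tau$ are at most $\delta$, then some motion has $h(\varphi A,B)\le\delta+\rho$. The same holds for undirected distances and $H$.
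2. If some motion has $h(\varphi A,B)\le\delta$, then all local directed distances at some $\tau$ are at most $\delta+\rho$.

*Proof.* We identify points of the first axis with real numbers. Say that $\varphi$ *matches* $g$ to $g'$ if it moves a point of $A_g+o_g$ to within $R$ of $B_{g'}+o_{g'}$. In that case
$$|\varphi(o_g)-o_{g'}|\le5R. \tag{2}$$
Under the assumption of part 2, every gadget is matched to some gadget.

**Translations.** Put $o_g=100Rg$. Part 1 is immediate. In part 2, inequality (2) forces $g'-g$ to be the same for all matched pairs. Considering $g=1$ and $g=J$ shows that this difference is zero. So each gadget is matched only to itself, and part 2 follows.

**Rigid motions.** Write $\pi^g=\pi_{s_g}$. Sort the gadgets, duplicating one if necessary, so that $0=s_1=s_2\le\dots\le s_J=1$. Put
$$\Omega=2500J^2R^2/\rho,\qquad o_g=s_g\Omega+100Rg^2 .$$
On the first axis, every isometry has the form $\varphi(p,0)=(\tau_0,\tau_1)+p(\cos\theta,\sin\theta)$. So it does not matter whether reflections are allowed. Put $\tau_2=\tau_1+\Omega\sin\theta$ and $\omega=|(\cos\theta-1,\sin\theta)|$. Then $1-\cos\theta=\omega^2/2$, and
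$$\varphi(p,0)-(p,0)-(\tau_0,\pi^g\tau')=\big(p(\cos\theta-1),\ (p-s_g\Omega)\sin\theta\big).$$
For $p\in A_g+o_g$ we have $|p|\le2\Omega$ and $|p-s_g\Omega|\le102RJ^2$. If $\omega\le20R/\Omega$, the vector above therefore has length at most
$$(400+2040J^2)R^2/\Omega\le\rho. \tag{3}$$

For part 1, the gadgets with base maps give $|\tau_1|,|\tau_2|\le5R$. Choose $|\theta|\le\pi/2$ with $\Omega\sin\theta=\tau_2-\tau_1$. Then $\omega\le2|\sin\theta|\le20R/\Omega$, and (3) proves the claim.

For part 2, consecutive offsets differ by at least $300R$. Since $\varphi$ preserves the distance $o_J-o_1$, inequality (2) shows that the gadgets $1,J$ are matched to $1,J$ in some order.

Suppose the order is reversed. The affine map $p\mapsto\varphi(p)-(o_1+o_J-p)$ has norm at most $5R$ at $o_1$ and at $o_J$, and hence also at $o_2$. So $\varphi(o_2)$ is within $5R$ of $o_J-300R$. But $o_J-o_{J-1}\ge500R$, so $o_J-300R$ is at least $200R$ from every offset. This contradicts (2).

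Thus $|\varphi(p)-p|\le5R$ at $p=o_1$ and $p=o_J$, and by convexity at every $o_g$. By (2), each gadget is matched only to itself. Also $\omega\,(o_J-o_1)\le10R$, so $\omega\le10R/\Omega$. Now (3) proves part 2. ∎

In the next two sections we construct local systems, together with an integer $\delta\le R$ and a number $\rho$ whose reciprocal is an integer, that have these properties:

- **(Y)** If the instance is satisfiable, all local distances at some $\tau$ are at most $\delta-8\rho$.
- **(N)** If all local directed distances at some $\tau$ are at most $\delta$, the instance is satisfiable.

For point sets, (Y) will hold for undirected distances. For segments it will hold for directed distances.

## 4. Point sets

Apply Lemma 3 with $c=1$ for translations and $c=2$ for rigid motions. Put
$$\Gamma=100d(\Lambda U+V).$$
We first describe the gadgets by quadratic inequalities, and then realize these by congruent balls.

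### 4.1 The inequalities

A gadget is specified by an admissible map $\pi$, a slope $\lambda\in\mathbb Q^{d-1}$, a finite set $T\subset\mathbb Q$ of *teeth*, and a set $\Sigma\subseteq\{\pm1\}$ of signs. It also has a number $\kappa(\zeta)$ for each *window* $\zeta\in\pi\mathcal Z$.

For a *state* $(\xi,y)\in\mathbb R\times\mathbb R^k$, define
$$E(t,\sigma,\zeta)=\sigma(\xi-t+\lambda\cdot v)+\kappa(\zeta)+\Gamma^{-4}|v|^2,\qquad\text{where } v=\pi y-\Gamma^8\zeta. \tag{4}$$
The *value* of the gadget at this state is
$$\max_{t\in T}\ \min_{\sigma\in\Sigma,\ \zeta\in\pi\mathcal Z}E(t,\sigma,\zeta).$$

We use two kinds of gadget.

**Frame gadgets.** There is one for each base map $\pi$, each sign $\sigma$, and each $\lambda$ that is zero or a standard unit vector of $\mathbb R^{d-1}$. It has $T=\{0\}$, $\Sigma=\{\sigma\}$ and $\kappa\equiv-3U$.

**Comb gadgets.** For a comb $(a,F,G)$, take $\pi,\lambda$ from (1), $\Sigma=\{\pm1\}$, and
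$$T=\{f/a_0: f\in F,\ |f|\le7\Lambda U\},\qquad
\kappa(\zeta)=\begin{cases}3/(4a_0)&\text{if }a_0(\lambda\cdot\zeta)\in G,\\-1&\text{otherwise.}\end{cases}$$

In every gadget, $|t|$, $|\lambda|$, $|\kappa(\zeta)|$ and $|\zeta|$ are at most $\Gamma$, and $|\pi u|\le d\|u\|_\infty$ for all $u$.

Each gadget has at most $\Lambda V$ windows, at mutual distances at least $1/\Gamma$. This is clear for base maps. For the other maps, the windows are multiples of $1/(a_1+a_2)$ in $[0,V-1]$. Thus, for rigid motions, about $V$ windows per gadget serve all $V^2$ choices of $z$.

Suppose $y=\Gamma^8z+u$ with $z\in\mathcal Z$, and write $x=(\xi,u)$. By (1), a comb gadget satisfies
$$E(f/a_0,\sigma,\pi z)=\frac{\sigma(a\cdot x-f)}{a_0}+\kappa(\pi z)+\Gamma^{-4}|\pi u|^2, \tag{5}$$
and $\kappa(\pi z)=3/(4a_0)$ exactly when $a'\cdot z\in G$.

**Lemma 5.** If the instance is satisfiable, some state gives every gadget value at most $-1/(5\Gamma)$. This state has $|\xi|\le\Gamma$, and $|\pi y|\le2\Gamma^9$ in every gadget. Conversely, if some state gives every gadget value at most $0$, the instance is satisfiable.

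*Proof.* Take $(x,z)$ from Lemma 3(1), write $x=(\xi,u)$, and put $y=\Gamma^8z+u$. The bounds on $\xi$ and $\pi y$ hold. In each gadget use the window $\pi z$. The quadratic term is then at most $\Gamma^{-2}$.

A frame gadget has value at most $2U-3U+\Gamma^{-2}$. In a comb gadget, choose for each tooth the sign that makes the first term of (5) nonpositive. If $a'\cdot z\notin G$, then $E\le-1+\Gamma^{-2}$. Otherwise $|a\cdot x-f|\ge1$, so $E\le-1/(4a_0)+\Gamma^{-2}$. All three bounds are at most $-1/(5\Gamma)$.

Conversely, suppose all values at $(\xi,y)$ are at most $0$.

*The state lies near a window.* The frame gadgets with $\lambda=0$ give $|\xi|\le3U$. For each base map, they also give a window with $\Gamma^{-4}|v|^2\le6U$, so $|v|\le\Gamma^3$. Hence
$$y=\Gamma^8z+u\quad\text{with } z\in\mathcal Z,\ \|u\|_\infty\le\Gamma^3 .$$
For rigid motions, the two base maps supply $z_1$ and $z_2$ separately.

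*No other window can be used.* In any gadget, a window $\zeta\ne\pi z$ has $|v|\ge\Gamma^7-d\Gamma^3\ge\Gamma^6$. Therefore
$$E(t,\sigma,\zeta)\ge\Gamma^{-4}|v|^2-\Gamma|v|-3\Gamma>0 .$$
So for every tooth, the inequality $E\le0$ must hold with $\zeta=\pi z$.

*All combs are passed.* The remaining frame gadgets now give $|\xi+u_i|\le3U$ for $1\le i\le k$. So $x=(\xi,u)$ has $\|x\|_\infty\le6U$. Consider a comb with $a'\cdot z\in G$, and let $f\in F$. If $|f|\le7\Lambda U$, then (5) gives $|a\cdot x-f|\ge3/4$. If $|f|>7\Lambda U$, the same bound follows from $|a\cdot x|\le6\Lambda U$. Thus $(x,z)$ passes all combs, and Lemma 3(2) applies. ∎

### 4.2 Realization by balls

Put $R=\delta=\Gamma^{10}$ and $\rho=\Gamma^{-12}$. Completing the square in (4) gives
$$E(t,\sigma,\zeta)=\sigma(\xi-t-b)+|\Gamma^{-2}\pi y-q|^2,$$
where
$$b=b_{\sigma,\zeta}=\sigma\big(\Gamma^4|\lambda|^2/4-\kappa(\zeta)\big),\qquad q=q_{\sigma,\zeta}=\Gamma^6\zeta-\sigma\Gamma^2\lambda/2 .$$
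These satisfy $|b|\le\Gamma^7$ and $|q|\le\Gamma^8$. The point sets of the gadget are:

- $A_g$ consists of a *tooth point* $(-t/(2R),0)$ for each $t\in T$, and a *helper* $(-\sigma R/2,0)$ for each $\sigma\in\Sigma$.
- $B_g$ consists of a *centre* $(-\sigma R+b/(2R),\,q)$ for each $\sigma\in\Sigma$ and each window $\zeta$.

This is a local system of scale $R$. States correspond bijectively to parameters through $\tau=(\xi/(2R),\Gamma^{-2}y)$. The squared distance from a translated tooth point to a centre is exactly
$$\Big(\sigma R+\frac{\xi-t-b}{2R}\Big)^2+|\Gamma^{-2}\pi y-q|^2
=R^2+E(t,\sigma,\zeta)+\frac{(\xi-t-b)^2}{4R^2}. \tag{6}$$

**Property (N).** The last term of (6) is nonnegative, so distance at most $R$ implies $E\le0$. Hence every gadget has value at most $0$, and Lemma 5 applies.

**Property (Y).** Use the state from Lemma 5. The last term of (6) is at most $\Gamma^{-6}$. So each translated tooth point has a centre within distance
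$$\sqrt{R^2-\frac1{6\Gamma}}\ \le\ R-\frac1{12\Gamma^{11}}\ \le\ R-8\rho .$$
Each gadget is translated by a vector of length at most $\Gamma^8$. So the translated helper of sign $\sigma$ is within $R/2+3\Gamma^8<R-8\rho$ of every centre of sign $\sigma$. This covers all helpers and all centres, and proves (Y) for undirected distances.

**Size.** There are $O(\Lambda)$ gadgets, each with $|A_g|=O(\Lambda U)$ and $|B_g|\le2\Lambda V$. Therefore
$$\sum_g|A_g|\le S^{\mu+O(\eta)},\qquad\sum_g|B_g|\le S^{\nu+O(\eta)}. \tag{7}$$

## 5. Segments

As in the comb pairs of [1], we now form each comb as a sumset, with one summand in $A$ and the other in $B$.

Let $d=2$, and let $\mu,\nu>0$ satisfy $(k+1)(\mu+\nu)=1$. Apply Lemma 3 with $c=0$ and with $\mu+\nu$ in place of $\mu$, so that $U=\lceil S^{\mu+\nu+3\eta}\rceil$. The parameter $\tau$ will be the vector $x$ itself. Put
$$\delta=\lceil S^\mu\rceil\le U,\qquad Q=10\Lambda\delta,\qquad R=2U+\Lambda Q,\qquad\rho=\frac1{64\Lambda}.$$

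**Frame gadgets.** For each base map let $A_g=\{0\}$, and let $B_g$ consist of the segments $[0,U]\times\{j\delta\}$ for $0\le j\le\lceil U/\delta\rceil$. Every point of $[0,U]^2$ is within $\delta/2\le\delta-8\rho$ of $B_g$.

**Comb gadgets.** Consider a comb with period $P$, and take $\pi,\lambda$ from (1). The linear function $\ell(p)=a_0(p_1+\lambda p_2)$ has norm $1\le\|\ell\|\le\Lambda$.

Put $r=\delta\|\ell\|$, and choose a multiple $r'$ of $1/8$ with $r+3/4\le r'\le r+7/8$. Then $r'<PQ/2$. Let $C$ consist of $O(\Lambda^2)$ equally spaced numbers from $r'$ to $PQ-r'$, including both ends, with spacing at most $\delta$. Consider the parallel lines $\{p:\ell(p)\in C+PQ\mathbb Z\}$. They have two properties.

1. If $\operatorname{dist}(\ell(p),PQ\mathbb Z)\ge1$, then $\ell(p)$ is within $\max(r'-1,\delta/2)\le r-1/8$ of $C+PQ\mathbb Z$. So $p$ is within $\delta-1/(8\Lambda)=\delta-8\rho$ of a line.
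2. If $p$ is within $\delta$ of a line, then $\operatorname{dist}(\ell(p),PQ\mathbb Z)\ge r'-r\ge3/4$.

For each $f\in F\cap[0,P)$, make a gadget with map $\pi$. Its set $B_g$ consists of these lines clipped to $[-R,R]^2$, and
$$A_g=\{(-(f+jP)/a_0,\,0):0\le j<Q\}.$$
At parameter $x$, the $j$-th translated point has $\ell$-value $a\cdot x-f-jP$. Moreover, the classes $f+jP+PQ\mathbb Z$ for $0\le j<Q$ partition $f+P\mathbb Z$.

**Property (N).** If all local directed distances are at most $\delta$, property 2 gives $\operatorname{dist}(a\cdot x,F)\ge3/4$ for every comb. Lemma 3(2) applies.

**Property (Y).** Take the integer vector $x$ from Lemma 3(1). It has $\operatorname{dist}(a\cdot x,F)\ge1$ for every comb, so property 1 applies to each translated point. The point's coordinates are at most $U+\Lambda Q\le R-\delta$ in absolute value, so its nearest point on the lines survives the clipping. In the frame gadgets, the translated point lies in $[0,U]^2$.

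**Size.** There are $O(\Lambda^2)$ gadgets, each with at most $Q$ points in $A_g$. A frame gadget has $O(U/\delta)$ segments. A comb gadget has $O(\Lambda^3R/Q)$ segments, since $\ell$ ranges over an interval of length $O(\Lambda R)$ on the square. So (7) holds again, with $|B_g|$ counting segments.

## 6. Proofs of the theorems

### A fast matching algorithm solves narrow instances

Assume the hypothesis of Theorem 1, with $\varepsilon<1$. Put $\nu=\alpha\mu$, where
$$\mu=\frac1{k+1+c\alpha}\ \text{ for points},\qquad \mu=\frac1{(k+1)(1+\alpha)}\ \text{ for segments}.$$
In every row of the table, $f(S^\mu,S^\nu)=S$ and $0<\mu,\nu<1$.

Build the local system of Section 4 or 5 and apply Lemma 4. If the instance is satisfiable, some motion achieves distance at most $\delta-7\rho$. Otherwise every motion has directed distance, and hence also undirected distance, greater than $\delta-\rho$.

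It remains to obtain integer coordinates and the exact sizes. By (7), we can choose $m=S^{\mu+O(\eta)}$ and $n=\lceil m^\alpha\rceil=S^{\nu+O(\eta)}$ with $m\ge|A|$ and $n\ge|B|$. Put $\Theta=(d+m+n)/\rho$. Round all points and endpoints to the grid $\Theta^{-1}\mathbb Z^d$. Pad the sets to sizes $m$ and $n$ with grid points $p+(j/\Theta,0,\dots,0)$, where $p$ is an existing point or endpoint of the set and $0\le j\le m+n$.

The set $A$ stays on the first axis, and each set changes by at most $\rho$ in Hausdorff distance. The two cases now have distance at most $\delta-5\rho$ and greater than $\delta-3\rho$. Multiply all coordinates by $\Theta$ and use the integer threshold $\Theta(\delta-4\rho)$. All numbers have $O(\log S)=O(\log m)$ bits.

Constructing and solving this input takes time
$$S^{\max(\mu,\nu)+O(\eta)}+S^{1-\varepsilon+O(\eta)}.$$
Choosing $\eta$ small enough yields:

> **(∗)** There are $\eta,\gamma_0>0$ such that $\eta$-narrow instances can be solved in time $O(S^{1-\gamma_0})$.

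### The algorithms of Theorem 2 also give (∗)

Apply Lemma 3 with $k=d-1$, $c=0$ and $\mu=1/d$. For every comb and every $f\in F\cap[0,\Lambda U]$, take the slab $|a\cdot x-f|\le1/2$. There are $n\le S^{1/d+O(\eta)}$ slabs. A point of $[0,U]^d$ is uncovered exactly when it passes all combs. So the slabs cover the box exactly when the instance is unsatisfiable.

For the second problem, replace each slab by the two disjoint halfspaces $a\cdot x\le f-1$ and $a\cdot x\ge f+1$. Add the $2d$ halfspaces that define the box. A point in $n+2d$ of these halfspaces lies in the box and passes all combs. Conversely, the integer point from Lemma 3(1) lies in $n+2d$ of them.

In both cases an $O(n^{d-\varepsilon})$-time algorithm gives (∗).

### From (∗) to (a)–(c)

We may assume $\eta,\gamma_0\le1/2$. Fix any $0<\gamma<\gamma_0$.

**(c)** Use $K\ge w/\eta$ variables that range over the vertices. On every set of $w$ variables, forbid each tuple that is not an edge, including tuples with a repeated vertex. The satisfying assignments are exactly the ordered $K$-cliques.

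For (a) and (b), group the $N$ Boolean variables into $K=\lceil N/b\rceil$ blocks of $b=\lceil\log_2N\rceil$ bits. Then $D=2^b\ge K$ and $S\le2N\cdot2^N$. Put $w=\lfloor\eta K\rfloor=\Theta(N/\log N)$.

A constraint on at most $w$ Boolean variables touches at most $w$ blocks. It can be replaced by at most $D^w\le S^\eta$ forbidden partial assignments. Constant constraints are handled directly. By (∗), a conjunction of $2^{o(N)}$ such constraints, each evaluable in polynomial time, can be solved in time $2^{(1-\gamma_0)N+o(N)}$. It therefore suffices to write the input as a disjunction of $2^{o(N)}$ such conjunctions.

**(a)** We use Schuler's width reduction [17]. Let $M$ be the number of clauses, and remove tautologies and repeated literals. While some clause has more than $w$ literals, branch in two ways: either shorten the clause to its first $w$ literals, or set those $w$ literals to false. The formula is satisfiable exactly when one of the branches is.

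A root-to-leaf path has at most $M$ steps of the first kind and at most $N/w$ of the second. It is determined by the positions of the steps of the second kind. So the number of leaves is at most
$$(M+N+1)^{N/w}=2^{O(N/\log N)} .$$
Every leaf is a CNF formula of width at most $w$ with at most $M$ clauses.

**(b)** We use the standard guess-and-check decomposition of a formula. While the formula has more than $w/2$ leaves, choose a minimal subformula with more than $w/2$ leaves. It has at most $w$ leaves. Guess its value, record the constraint that it takes this value, and replace it by a constant leaf. At the end, record the constraint that the remaining formula is true.

Each replacement removes $\Omega(w)$ leaves, so there are $O(N/\log N)$ guessed bits. An assignment satisfies the original formula exactly when it satisfies all recorded constraints for some sequence of guesses.

This completes the proofs of Theorems 1 and 2. ∎
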